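\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Sthm}{Theorem}
\renewcommand{\theSthm}{\Alph{Sthm}}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[A short proof of the Bessel multiplier theorem]{A short proof of the sharp multiplier theorem for multidimensional Bessel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let
\[
B=-\sum_{j=1}^N\Big(\partial_j^2+\frac{\al_j}{x_j}\,\partial_j\Big)
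\]
be the Bessel operator on $(0,\infty)^N$ with arbitrary $\al_j>-1$, and put $d=\sum_j\max(1,\al_j+1)$. Kania and Preisner showed that $m(B)$ is of weak type $(1,1)$ and bounded on the Hardy space $H^1$ whenever $m$ satisfies H\"ormander's $L^2$ condition of order $\beta>d/2$.

We give a short proof of this theorem. Both conclusions follow from one $L^2$ inequality, which compares $m(B)$ with an operator that enlarges supports by at most $R$. In particular, the image of an atom is written explicitly as a geometrically convergent series of atoms.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The Bessel operator}

Fix an integer $N\ge1$ and numbers $\al_1,\dots,\al_N>-1$. We work on $X=(0,\infty)^N$ with the measure $d\nu(x)=x^\al dx$, where $x^\al=x_1^{\al_1}\cdots x_N^{\al_N}$. Write $Q(y,r)=\{x\in X:|x-y|<r\}$ and $V(y,r)=\nu(Q(y,r))$. Comparing balls with cubes gives
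\begin{equation}\label{vol}
V(y,r)\simeq r^N\prod_{j=1}^N(y_j+r)^{\al_j},\qquad y\in X,\ r>0.
\end{equation}
Hence, for all $\gamma>0$,
\begin{equation}\tag{D}\label{D}
V(y,\gamma r)\le C(1+\gamma)^dV(y,r),\qquad\text{where } d=\sum_{j=1}^N\max(1,\al_j+1).
\end{equation}

The Bessel operator is
\[
Bf=-\sum_{j=1}^N\Big(\partial_j^2f+\frac{\al_j}{x_j}\,\partial_jf\Big)=-x^{-\al}\operatorname{div}(x^\al\nabla f).
\]
As in \cite{KP}, we take the nonnegative self-adjoint realization on $L^2(X)$ that is diagonalized by the Hankel transform (see Subsection \ref{ss-hankel}). With $\tau_j=(\al_j-1)/2$, the kernel of $e^{-tB}$ is
\[
T_t(x,y)=\prod_{j=1}^N\frac{(x_jy_j)^{-\tau_j}}{2t}\,I_{\tau_j}\Big(\frac{x_jy_j}{2t}\Big)\exp\Big(-\frac{x_j^2+y_j^2}{4t}\Big),
\]
where $I_\tau$ is the modified Bessel function. The Hardy space $H^1(B)$ consists of those $f\in L^1(X)$ for which
\[
\norm{f}_{H^1(B)}=\Big\|\sup_{t>0}|e^{-tB}f|\Big\|_{L^1(X)}<\infty .
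\]

\subsection{Multiplier theorems for $B$}

Choose a nonzero function $0\le\eta\in C_c^\infty(1/2,2)$. We study the spectral multipliers $m(B)$ under H\"ormander's condition
\begin{equation}\tag{S}\label{S}
M:=\sup_{t>0}\norm{\eta(\cdot)\,m(t\,\cdot)}_{W^{2,\beta}(\RR)}<\infty ,
\end{equation}
where $W^{2,\beta}(\RR)$ is the Sobolev space of order $\beta$ based on $L^2$.

For $N=1$ and $\al_1>0$, a weak type $(1,1)$ theorem was obtained in \cite{GS} and an $H^1$ theorem in \cite{DP1}. In higher dimensions, \cite{BCC} deals with multipliers of Laplace transform type, and \cite{DPW} deals with \eqref{S} for a restricted range of the $\al_j$. The full range was reached by Kania and Preisner \cite{KP}, whose main theorem is the following.

\begin{Sthm}\label{main}
Let $N\ge1$ and $\al_1,\dots,\al_N>-1$. If a Borel function $m:(0,\infty)\to\CC$ satisfies \eqref{S} for some $\beta>d/2$, then
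\begin{enumerate}
\item $\norm{m(B)f}_{L^{1,\infty}(X)}\le CM\norm{f}_{L^1(X)}$,
\item $\norm{m(B)f}_{H^1(B)}\le CM\norm{f}_{H^1(B)}$,
\item $\norm{m(B)f}_{L^p(X)}\le C_pM\norm{f}_{L^p(X)}$ for $1<p<\infty$.
\end{enumerate}
\end{Sthm}

Our goal is a simpler proof of Theorem \ref{main}. The paper \cite{KP} also contains an abstract version of part (2), and lower bounds for imaginary powers which show that $d/2$ cannot be decreased when $N=1$. Those are separate results, and we neither use nor reprove them.

\subsection{The method}

The proof in \cite{KP} has three components. A Plancherel estimate is verified by distinguishing four cases in each coordinate. Part (1) is then quoted from the general theorem of Duong, Ouhabaz and Sikora \cite{DOS}. Part (2) needs maximal estimates for the kernels of the dyadic pieces of $m$. These rest on complex-time heat kernel bounds, an interpolation that saves half a derivative, and the H\"older continuity of the heat kernel. There are also general multiplier theorems on Hardy spaces \cite{Chen,KU}, and a recent one for the Dunkl transform with nonnegative multiplicities \cite{DH}. They combine estimates for dyadic pieces of the multiplier with a theory of molecules adapted to the operator.

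We do not split $m(B)$ into spectrally localized operators. We mollify the whole function $\la\mapsto m(\la^2)$ at scale $1/R$. If $b$ has mean zero and is supported in $Q(y,r)$, where $r\le R$, the mollified multiplier sends $b$ to a function $b_R$ of mean zero supported in $Q(y,2R)$. The error satisfies
\[
\norm{m(B)b-b_R}_{L^2(X)}\le CM\,(r/R)^\delta\,V(y,R)^{-1/2}\norm{b}_{L^1(X)}
\]
for some $\delta>0$. Telescoping over $R=2^kr$ gives (1) and (2) together. No kernel of a multiplier is estimated, no molecules appear, and negative $\al_j$ are handled by one elementary inequality, \eqref{ratio}.

The tools have a history. The use of finite propagation speed in functional calculus goes back to Cheeger, Gromov and Taylor \cite{CGT}. Subtracting a band-limited part of a multiplier and estimating the rest in $L^2$ is the method of Cowling and Sikora \cite{CS} and of Sikora and Wright \cite{SW}. The closest statement we know is \cite[Lem.~3.1]{Chen}, for compactly supported multipliers. Mauceri, Meda and Vallarino \cite[Sec.~5]{MMV} used the wave propagator to decompose the image of an atom into atoms on noncompact manifolds. A pointwise bound similar to \eqref{point} for the Dunkl kernel, due to Chang, Li, Wen and Wu, is the input of \cite{DH}. Our contribution is to build the cancellation of $b$ into a Plancherel inequality valid for all bounded multipliers and all $\al_j>-1$. This is what allows us to treat the whole of $m$ in one step.

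\subsection{Organization of the paper and notation}

In Section \ref{sec2} we derive Theorem \ref{main} from two properties of $B$, called \eqref{F} and \eqref{P}. Section \ref{sec3} proves these properties and does not depend on the rest of Section \ref{sec2}. Apart from classical facts on Bessel functions, the Hankel transform and real-variable analysis, we quote only the atomic description of $H^1(B)$. It is needed only for part (2), and \cite{KP} uses it as well.

We write $\norm{\cdot}_p$ for the norm of $L^p(X)$, and $\widehat g(t)=\int_\RR g(\la)e^{-it\la}d\la$. Constants $C$ may depend on $N,\al,\beta,\eta$, but never on $m$. Finally, we set
\[
L^2_0(y,r)=\Big\{b\in L^2(X):\ b=0\text{ a.e. outside }Q(y,r),\ \int_Xb\,d\nu=0\Big\}.
\]
This is a closed subspace of $L^2(X)$.

\section{The multiplier theorem}\label{sec2}

\subsection{Two properties of $B$}

The first property is finite speed of propagation. The second is a Plancherel inequality with cancellation.

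\begin{Prop}\label{propF}
If $b\in L^2_0(y,r)$ and $t\in\RR$, then
\begin{equation}\tag{F}\label{F}
\cos(t\sqrt B)\,b\in L^2_0(y,r+|t|).
\end{equation}
\end{Prop}

\begin{Prop}\label{propP}
If $b\in L^2_0(y,r)$, $R\ge r$, $0<\delta\le1$, and $G$ is a bounded Borel function on $(0,\infty)$, then
\begin{equation}\tag{P}\label{P}
\big\|G(\sqrt B)\,b\big\|_2^2\le C\,\frac{\norm{b}_1^2}{V(y,R)}\int_0^\infty|G(\la)|^2(r\la)^{2\delta}(1+R\la)^d\,\frac{d\la}{\la}.
\end{equation}
\end{Prop}

\subsection{Hardy spaces}

An \emph{atom} is a function $a\in L^2_0(y,r)$, for some $y\in X$ and $r>0$, with $\norm{a}_2\le V(y,r)^{-1/2}$. Note that $\norm{a}_1\le1$.

\begin{Thm}[\cite{DP2,CW2}]\label{atomic}
A function $f$ belongs to $H^1(B)$ if and only if $f=\sum_ic_ia_i$ in $L^1(X)$, where the $a_i$ are atoms and $\sum_i|c_i|<\infty$. The infimum of $\sum_i|c_i|$ over such representations is comparable to $\norm{f}_{H^1(B)}$.
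\end{Thm}

With atoms normalized in $L^\infty$, this is \cite[Thm.~2]{DP2}. That theorem applies to a self-adjoint semigroup on a doubling space provided that each map $r\mapsto V(y,r)$ is a bijection of $(0,\infty)$, and that the kernel has integral one and obeys upper and lower Gaussian bounds. These are well-known properties of $\nu$ and $T_t(x,y)$. Atoms normalized in $L^2$ give the same space by \cite[Thm.~A]{CW2}.

\subsection{Key estimate}

From now on $m$ is as in Theorem \ref{main}. Define the even function $F(\la)=m(\la^2)$, $\la\ne0$, so that $m(B)=F(\sqrt B)$. Fix $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/2,3]$. Then
\begin{equation}\label{SF}
\norm{F}_{L^\infty(\RR)}+\sup_{s>0}\norm{\chi(\cdot)F(s\,\cdot)}_{W^{2,\beta}(\RR)}\le CM.
\end{equation}
Indeed, a finite partition of unity allows us to replace $\eta$ in \eqref{S} by any function in $C_c^\infty(0,\infty)$. The substitution $\la\mapsto\la^2$ preserves $W^{2,\beta}$ on compact subsets of $(0,\infty)$. Lastly, $W^{2,\beta}\subset L^\infty$ because $\beta>1/2$.

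Let $\phi$ be an even Schwartz function on $\RR$ such that $\widehat\phi=1$ on $[-1/2,1/2]$ and $\widehat\phi=0$ outside $[-1,1]$. For $R>0$ put
\[
\phi_R(\la)=R\,\phi(R\la),\qquad F_R=F*\phi_R .
\]
Clearly $\norm{F_R}_{L^\infty(\RR)}\le CM$. Fix $\delta$ with $0<\delta<\min(1,\beta-d/2)$.

\begin{Prop}\label{key}
Let $b\in L^2_0(y,r)$ and $R\ge r$. Then $b_R:=F_R(\sqrt B)\,b$ belongs to $L^2_0(y,2R)$, and
\begin{equation}\label{keyest}
\norm{m(B)b-b_R}_2\le CM\,(r/R)^\delta\,V(y,R)^{-1/2}\norm{b}_1 .
\end{equation}
\end{Prop}

The smoothness of $m$ enters only through the following approximation lemma.

\begin{Lem}\label{approx}
For all $s,R>0$,
\[
\int_s^{2s}|F(\la)-F_R(\la)|^2\,\frac{d\la}{\la}\le CM^2(1+Rs)^{-2\beta}.
\]
\end{Lem}

\begin{proof}
We have $F_R(s\,\cdot)=F(s\,\cdot)*\phi_{Rs}$, and \eqref{SF} is invariant under dilations of $F$. So we may take $s=1$. We may also take $R\ge1$, since $|F-F_R|\le CM$.

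Write $F=g+h$ with $g=\chi F$. The function $1-\widehat\phi(t/R)$ is bounded and vanishes for $|t|\le R/2$. By Plancherel's theorem on $\RR$,
\[
\norm{g-g*\phi_R}_{L^2(\RR)}\le CR^{-\beta}\norm{g}_{W^{2,\beta}(\RR)}\le CMR^{-\beta}.
\]
Since $h=0$ on $[1/2,3]$, for $\la\in[1,2]$ we have
\[
|h(\la)-h*\phi_R(\la)|\le\norm{F}_{L^\infty(\RR)}\int_{|v|>R/2}|\phi(v)|\,dv\le CMR^{-\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $F^n$ equal $F$ on $[-n,n]$ and zero elsewhere. It is even and integrable, so Fourier inversion gives
\[
(F^n*\phi_R)(\sqrt B)\,b=\frac1{2\pi}\int_{-R}^R\widehat{F^n}(t)\,\widehat\phi(t/R)\cos(t\sqrt B)\,b\,dt .
\]
By \eqref{F}, this function lies in $L^2_0(y,2R)$. As $n\to\infty$, we have $F^n*\phi_R\to F_R$ pointwise and boundedly. The left side therefore tends to $b_R$ in $L^2(X)$, and $b_R\in L^2_0(y,2R)$.

Now apply \eqref{P} with $G=F-F_R$, and use Lemma \ref{approx} with $s=2^k/R$, $k\in\ZZ$. We get
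\[
\norm{m(B)b-b_R}_2^2\le CM^2\,\frac{\norm{b}_1^2}{V(y,R)}\Big(\frac rR\Big)^{2\delta}\sum_{k\in\ZZ}2^{2k\delta}(1+2^k)^{d-2\beta}.
\]
The series converges because $0<2\delta<2\beta-d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $b\in L^2_0(y,r)$ put $u_0=b_r$ and $u_k=b_{2^kr}-b_{2^{k-1}r}$, $k\ge1$. Proposition \ref{key} shows that
\begin{equation}\label{series}
m(B)b=\sum_{k\ge0}u_k\quad\text{in }L^2(X),\qquad u_k\in L^2_0(y,2^{k+1}r).
\end{equation}
The boundedness of $F_r$ controls $u_0$, while \eqref{keyest} and \eqref{D} control the other terms:
\begin{equation}\label{size}
\norm{u_0}_2\le CM\norm{b}_2,\qquad V(y,2^{k+1}r)^{1/2}\norm{u_k}_2\le CM2^{-k\delta}\norm{b}_1\quad(k\ge1).
\end{equation}

\emph{Part (1).} Since $u_0$ vanishes outside $Q(y,2r)$, the Cauchy--Schwarz inequality and \eqref{size} give
\begin{equation}\label{horm}
\int_{X\setminus Q(y,2r)}|m(B)b|\,d\nu\le\sum_{k\ge1}\norm{u_k}_1\le CM\norm{b}_1 .
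\end{equation}
The rest is the classical argument. Let $f\in L^1(X)\cap L^2(X)$ and $\kappa>0$. The Calder\'on--Zygmund decomposition for the doubling measure $\nu$ (cf.\ \cite[Ch.~III]{CW1}; here the usual dyadic cubes of $X$ suffice) gives $f=g+\sum_ib^i$ in $L^2(X)$, where $b^i\in L^2_0(y^i,r_i)$ and
\[
\norm{g}_2^2\le C\kappa\norm{f}_1,\qquad\sum_i\norm{b^i}_1\le C\norm{f}_1,\qquad\sum_iV(y^i,r_i)\le C\kappa^{-1}\norm{f}_1 .
\]
We may assume $M>0$. By Chebyshev's inequality, \eqref{SF}, \eqref{horm} and \eqref{D},
\[
\nu\{|m(B)f|>2M\kappa\}\le\frac{C\norm{g}_2^2}{\kappa^2}+\sum_iV(y^i,2r_i)+\frac C\kappa\sum_i\norm{b^i}_1\le\frac C\kappa\norm{f}_1 .
\]
Thus $m(B)$ extends to an operator from $L^1(X)$ to $L^{1,\infty}(X)$ that satisfies (1).

\emph{Part (2).} Let $b$ be an atom. By \eqref{series}, \eqref{size} and \eqref{D}, each $u_k$, $k\ge0$, equals $CM2^{-k\delta}$ times an atom. So \eqref{series} converges also in $L^1(X)$, and it is an atomic decomposition of $m(B)b$ whose coefficients have sum at most $CM$.

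Now let $f\in H^1(B)$. By Theorem \ref{atomic}, $f=\sum_ic_ia_i$ with $\sum_i|c_i|\le C\norm{f}_{H^1(B)}$. The series $\sum_ic_i\,m(B)a_i$ converges absolutely in $L^1(X)$, and by part (1) its sum is $m(B)f$. Inserting the decompositions of the functions $m(B)a_i$, we obtain an atomic decomposition of $m(B)f$. Theorem \ref{atomic} then gives $\norm{m(B)f}_{H^1(B)}\le CM\sum_i|c_i|$, which proves (2).

\emph{Part (3).} For $1<p\le2$ use part (1), the $L^2$ bound, and the Marcinkiewicz theorem. For $p>2$ use duality, since $m(B)^*=\overline m(B)$ and $\overline m$ also satisfies \eqref{S}. \qed

\section{The multidimensional Bessel operator}\label{sec3}

It remains to prove Propositions \ref{propF} and \ref{propP}.

\subsection{The Hankel transform}\label{ss-hankel}

Let $\varphi_j(s)=s^{-\tau_j}J_{\tau_j}(s)$, where $J_\tau$ is the Bessel function of the first kind. This is an even entire function, real on $\RR$, with $\varphi_j(0)\ne0$. It satisfies
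\[
\varphi_j'(s)=-s^{-\tau_j}J_{\tau_j+1}(s),\qquad\varphi_j''(s)+\frac{\al_j}{s}\,\varphi_j'(s)=-\varphi_j(s),
\]
see \cite{Watson}. Since $J_\tau(s)=O(s^{-1/2})$ as $s\to\infty$, it follows that
\begin{equation}\label{bessel}
|\varphi_j(s)|+|\varphi_j'(s)|+|\varphi_j''(s)|\le C(1+|s|)^{-\al_j/2},\qquad s\in\RR .
\end{equation}
The function $\Phi(x,\xi)=\prod_j\varphi_j(x_j\xi_j)$ solves $B_x\Phi=|\xi|^2\Phi$. The Hankel transform
\[
\HH f(\xi)=\int_Xf(x)\,\Phi(x,\xi)\,d\nu(x),
\]
defined first for $f\in L^2(X)$ of bounded support, extends to a unitary operator on $L^2(X)$ with $\HH^{-1}=\HH$. See \cite[Lem.~2.7]{BS} for $N=1$; the general case is a tensor product. By the definition of $B$, for every bounded Borel function $G$,
\begin{equation}\label{diag}
\HH\big(G(\sqrt B)f\big)(\xi)=G(|\xi|)\,\HH f(\xi).
\end{equation}

\subsection{\eqref{P} for the Bessel operator}

\begin{proof}[Proof of Proposition \ref{propP}]
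Use polar coordinates $\xi=\la\theta$, where $\la=|\xi|$ and $\theta\in\Sigma=\{x\in X:|x|=1\}$. For $N=1$ the set $\Sigma$ is a single point of mass one. The function
\[
\Theta(\xi)=\prod_{j=1}^N\xi_j^{\min(\al_j,0)}
\]
is homogeneous, and it is integrable over $(0,1)^N$ because $\al_j>-1$. Hence $\Theta$ is integrable over $\Sigma$.

Let $z\in Q(y,r)$. Since $\xi_j=\la\theta_j$ and $0<\theta_j\le1$,
\begin{equation}\label{ratio}
1\le\frac{z_j+\xi_j^{-1}}{z_j+\la^{-1}}\le\frac1{\theta_j}.
\end{equation}
We apply, in this order, \eqref{bessel}, \eqref{ratio}, \eqref{vol}, and the inequality $V(y,R)\le V(z,2R)\le C(1+R\la)^dV(z,1/\la)$, which follows from \eqref{D}. The result is
\begin{equation}\label{point}
\begin{split}
\xi^\al\big(|\Phi(z,\xi)|^2+\la^{-2}|\nabla_z\Phi(z,\xi)|^2\big)
&\le C\prod_{j}\big(z_j+\xi_j^{-1}\big)^{-\al_j}\\
&\le C\,\Theta(\theta)\prod_{j}\big(z_j+\la^{-1}\big)^{-\al_j}\\
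&\le\frac{C\,\Theta(\theta)}{\la^NV(z,1/\la)}
\le\frac{C\,\Theta(\theta)\,(1+R\la)^d}{\la^NV(y,R)} .
\end{split}
\end{equation}
The last bound does not depend on $z$. Because $b$ has mean zero,
\[
\HH b(\xi)=\int_{Q(y,r)}b(z)\big(\Phi(z,\xi)-\Phi(y,\xi)\big)\,d\nu(z).
\]
If $r\la\ge1$, we estimate the two values of $\Phi$ separately. If $r\la<1$, we use the mean value theorem on the convex set $Q(y,r)$. In both cases \eqref{point} gives
\[
|\HH b(\xi)|^2\,\xi^\al\le C\norm{b}_1^2\,\min(1,r\la)^2\,\frac{\Theta(\theta)\,(1+R\la)^d}{\la^NV(y,R)} .
\]
Multiply by $|G(\la)|^2$ and integrate against $d\xi=\la^{N-1}d\la\,d\theta$. By \eqref{diag} and the unitarity of $\HH$, the left side becomes $\|G(\sqrt B)b\|_2^2$. Since $\min(1,r\la)\le(r\la)^\delta$, we arrive at \eqref{P}.
\end{proof}

\subsection{\eqref{F} for the Bessel operator}

We use the classical energy argument, and check that the faces $x_j=0$ contribute nothing.

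\begin{proof}[Proof of Proposition \ref{propF}]
We first show that $\cos(t\sqrt B)b$ vanishes outside $Q(y,r+|t|)$ for every $b\in L^2(X)$ that vanishes outside $Q(y,r)$. By linearity and density, we may assume that $b$ is real and belongs to $C_c^\infty(Q(y,r))$. Integration by parts gives $|\xi|^{2k}\HH b=\HH(B^kb)$ for all $k$. By \eqref{bessel}, the right side is $O((1+|\xi|)^{N/2})$, so $\HH b$ decreases rapidly. Using \eqref{bessel} again, we see that
\[
u(t,x)=\cos(t\sqrt B)b(x)=\int_X\cos(t|\xi|)\,\HH b(\xi)\,\Phi(x,\xi)\,d\nu(\xi)
\]
extends to a real $C^2$ function on $\RR\times\RR^N$, even in $t$ and in each $x_j$. On $X$ it satisfies $u_{tt}=-Bu$, $u(0,\cdot)=b$ and $u_t(0,\cdot)=0$.

By evenness, $x_j^{\al_j}\partial_ju=O(x_j^{\al_j+1})\to0$ as $x_j\to0$, locally uniformly. Integration by parts therefore produces no boundary terms, and for every Lipschitz function $v$ with bounded support,
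\begin{equation}\label{green}
\int_Xu_{tt}\,v\,d\nu=-\int_X\nabla u\cdot\nabla v\,d\nu .
\end{equation}

Fix $z\in X$ with $\rho:=|z-y|-r>0$, and put
\[
w(t,x)=(\rho-t-|x-z|)_+^2,\qquad E(t)=\int_Xw\,\big(u_t^2+|\nabla u|^2\big)\,d\nu .
\]
Then $|\nabla w|=-w_t$ a.e. Also $E(0)=0$, because $b$ vanishes on $Q(z,\rho)$. By \eqref{green} with $v=wu_t$,
\[
E'(t)=\int_X\Big(w_t\big(u_t^2+|\nabla u|^2\big)-2u_t\,\nabla u\cdot\nabla w\Big)\,d\nu\le\int_Xw_t\,\big(|u_t|-|\nabla u|\big)^2\,d\nu\le0 .
\]
Thus $E(t)=0$ for $t\ge0$, and so $u_t(t,z)=0$ for $0\le t<\rho$. It follows that $u(t,z)=b(z)=0$ whenever $|t|\le\rho$, which is the claim about supports.

Finally, let $b\in L^2_0(y,r)$ and $g=\cos(t\sqrt B)b$. Both functions have bounded support, so $\HH b$ and $\HH g$ are continuous up to $\xi=0$. By \eqref{diag},
\[
\Phi(0,0)\int_Xg\,d\nu=\HH g(0)=\HH b(0)=\Phi(0,0)\int_Xb\,d\nu=0 .
\]
Since $\Phi(0,0)\ne0$, the function $g$ has mean zero.
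\end{proof}

\end{document}
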